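\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[A short proof of generic transversality]{A short proof of generic transversality for holomorphic mappings between real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Baouendi, Ebenfelt and Rothschild on generic transversality of holomorphic mappings between real-analytic hypersurfaces of different dimensions. The proof also yields a version for hypersurfaces of class $C^2$. A separate short argument gives the sharp dimension bound for hyperquadric targets.
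\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to give a short proof of a transversality theorem of Baouendi, Ebenfelt and Rothschild \cite{BER07}. Throughout, $M\subset\C^{n+1}$ and $M'\subset\C^{n'+1}$ are embedded real hypersurfaces of class at least $C^2$, $U$ is an open set containing $M$, and $H\colon U\to\C^{n'+1}$ is a holomorphic mapping with $H(M)\subset M'$. We call $H$ \emph{transversal at} $p\in M$ if the image of $dH_p\colon\C^{n+1}\to\C^{n'+1}$ is not contained in the real tangent space $T_{H(p)}M'$. Let $\rho$ and $\rho'$ be local defining functions for $M$ and $M'$, taken real-analytic when the hypersurfaces are. The function
\[
u:=\rho'\circ H
\]
vanishes on $M$, and $H$ is transversal at $p$ exactly when $du(p)\neq0$.

For $n'=n$, transversality at a prescribed point is known under weak hypotheses; see \cite{ER06}, \cite{LM06}, \cite{ES12a}. For $n'>n$ it can fail even for embeddings between nondegenerate hyperquadrics \cite[Example 2.4]{BER07}, and results at a prescribed point need further assumptions. Baouendi and Huang \cite{BH05} treated hyperquadrics of equal signature, and Huang, Zhang and Zhu \cite{HZZ26} recently extended this to smooth Levi nondegenerate sources. Ebenfelt and Son \cite{ES12b} imposed conditions on the Levi rank of $M'$ and on the set where $H$ is not an immersion. Our subject is transversality at most points.

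We first fix notation. The complex tangent space of $M$ at $p$ is
\[
T^c_pM=\Big\{v\in\C^{n+1}\colon \sum_j\rho_{Z_j}(p)v_j=0\Big\}.
\]
The Levi form of $M'$ at $p'$ is the restriction of the complex Hessian of $\rho'$ to the $n'$-dimensional space $T^c_{p'}M'$. Let $e_+$, $e_-$ and $e_0$ be the numbers of its positive, negative and zero eigenvalues. The integers $e(M',p'):=\min(e_+,e_-)$ and $e_0(M',p'):=e_0$ do not depend on the choice of $\rho'$. We say that $M$ is \emph{holomorphically nondegenerate} if at no point of $M$ is there a nonzero germ of a vector field $X=\sum_j a_j(Z)\,\partial/\partial Z_j$, with holomorphic coefficients, such that $X\rho=0$ on $M$.

\begin{Thm}[Baouendi--Ebenfelt--Rothschild]\label{main}
Let $M$ and $M'$ be real-analytic, with $M$ connected and holomorphically nondegenerate. Suppose that each $p'\in H(M)$ satisfies at least one of the inequalities
\begin{align}
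e(M',p')+e_0(M',p')&\le n-1,\label{c1}\\
n'+e_0(M',p')&\le 2n.\label{c2}
\end{align}
Then exactly one of the following statements is true.
\begin{enumerate}
\item[(i)] $H$ sends some open neighborhood of $M$ in $U$ into $M'$.
\item[(ii)] $H$ is transversal at every point of $M$ outside a proper real-analytic subset.
\end{enumerate}
\end{Thm}

\begin{Rem}
This contains \cite[Theorem 1.1]{BER07}, where one of the two inequalities is assumed on all of $M'$. Neither inequality can be relaxed; see Example \ref{sharp}.
\end{Rem}

The only earlier proof known to us is the original one. It studies the rank of $H$ on Segre varieties, and relies on the theorem that a holomorphically nondegenerate hypersurface is finitely nondegenerate on a dense set. The identity $u=a\rho^k$ is complexified in normal coordinates and differentiated $k$ times, first to determine that rank and again to settle the borderline case $n'+e_0=2n$ \cite[Propositions 3.1 and 3.4]{BER07}.

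We need none of these steps. We ask instead whether the full differential $dH$ is injective at some point of $M$. If it is, and $H$ is nowhere transversal, then the Levi form of $M'$ pulls back to a semidefinite form on all of $\C^{n+1}$ that vanishes on a hyperplane. This contradicts \eqref{c1} and \eqref{c2} at once. If it is not, then $H$ is constant on a family of parallel complex discs. Holomorphic nondegeneracy makes these discs cross $M$, and (i) follows. Apart from calculus and linear algebra, we use only the holomorphic rank theorem and the identity theorem.

Several ingredients have precedents. Counting dimensions of isotropic subspaces of the Levi form is the argument of \cite[Proposition 3.3]{BER07}. The complex Hessian of $\rho'$ is pulled back by the full Jacobian in \cite[Section 3]{ES12b}, although that paper quotes \cite{BER07} for generic transversality. That a mapping of rank at most $n$ satisfies (i) is \cite[Theorem 5.1]{BER07}; the proof there uses the rank theorem in one case and Proposition 3.1 of that paper in the other. Playing a vector field that annihilates $H$ against holomorphic nondegeneracy is a familiar device when $n'=n$; see for example \cite{An08}. What we add is the semidefiniteness observation, which removes the higher derivatives, and a direct treatment of the low rank case, which removes finite nondegeneracy.

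The second transversality theorem of \cite{BER07} concerns a target that is a \emph{hyperquadric}, given by $\im w'=\langle z',\bar z'\rangle$ for a hermitian form on $\C^{n'}$. It too has a short proof, with a better bound.

\begin{Thm}\label{quadric}
Let $M$ be connected and real-analytic, with Levi form of rank $m$ at some point, and let $M'$ be a hyperquadric. If $n'\le m(m+5)/2$, then exactly one of {\rm(i)} and {\rm(ii)} is true.
\end{Thm}

The hypothesis in \cite[Theorem 1.3]{BER07} is $n'\le 3m$, and Example \ref{sharp2} shows that the bound above is optimal. When $M$ is itself a hyperquadric, Theorem \ref{quadric} follows from a theorem of Al Helal and Lebl \cite{AL25}. We borrow their method of weighted initial forms, noting that it involves only the leading part of $\rho$.

Finally, the proof of Theorem \ref{main} uses its two hypotheses separately, and needs real-analyticity only to pass from local to global statements. It therefore gives the following.

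\begin{Thm}\label{smooth}
Let $M$ and $M'$ be of class $C^2$, with $M$ connected.
\begin{enumerate}
\item[(a)] If $dH$ is injective at some point of $M$, and each $p'\in H(M)$ satisfies \eqref{c1} or \eqref{c2}, then $H$ is transversal on a dense open subset of $M$.
\item[(b)] If $dH$ is injective at no point of $M$, and $M$ is holomorphically nondegenerate, then there is an open set $V\subset U$ such that $V\cap M$ is dense in $M$ and $H(V)\subset H(M)$.
\end{enumerate}
\end{Thm}

The complete proof of Theorem \ref{main} consists of Lemma \ref{local} and Section \ref{s:proof}.

\section{A lemma and examples}

We start with the routine fact, noted in \cite[Remark 1.2]{BER07}, that (i) and (ii) can be tested at a single point.

\begin{Lem}\label{local}
Let $M$ and $M'$ be real-analytic, with $M$ connected. If $H$ sends a neighborhood in $U$ of one point of $M$ into $M'$, then {\rm(i)} holds. If $H$ is transversal at one point of $M$, then {\rm(ii)} holds. The two statements exclude each other.
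\end{Lem}

\begin{proof}
Each $p\in M$ is the center of a ball $B\subset U$ on which $u$ is real-analytic and has zero set $B\cap H^{-1}(M')$. Let $S$ be the set of points of $M$ having a neighborhood in $U$ that is sent into $M'$. It is open in $M$. It is also closed, for if $B$ meets $S$, then $u\equiv0$ on $B$ and so $p\in S$. Hence $S\ne\emptyset$ implies $S=M$, which is (i).

The set $N\subset M$ where $H$ is not transversal is given locally by $du=0$, so it is real-analytic. Thus (ii) says that $N\neq M$. Since $S\subset N$, (i) and (ii) cannot both hold.
\end{proof}

The following examples are not used in the proofs. The first is an explicit instance of \cite[Theorem 1.4]{BER07}, and the second extends \cite[Example 2.5]{BER07} to all dimensions.

\begin{Ex}\label{sharp}
Let $M\subset\C^n\times\C$ be defined by $\rho=\im w-|z|^2$. In coordinates $(s,t,c,w')\in\C^n\times\C^n\times\C\times\C$, define $M'$ by
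\[
\rho'=\im w'-|c|^2+4\im\sum_{j=1}^n t_j\bar s_j-2|s|^4,
\]
and put $H(z,w)=(z,wz,w,iw^2)$. Then
\[
u=\re w^2-|w|^2+4|z|^2\im w-2|z|^4=-2\rho^2,
\]
so (i) and (ii) both fail. The complex Hessian of $\rho'$ in $(s,t)$ is nondegenerate and vanishes on the $t$-space, so it has signature $(n,n)$. Hence $e_0=0$, $e=n$ and $n'=2n+1$, and each of \eqref{c1}, \eqref{c2} fails by exactly one.
\end{Ex}

\begin{Ex}\label{sharp2}
In Example \ref{sharp}, let $q(z)$ be the vector with entries $z_j^2$ and $\sqrt2\,z_jz_l$ for $j<l$, so that $|q(z)|^2=|z|^4$. Add $n(n+1)/2$ target coordinates $y$, replace $|s|^4$ by $|y|^2$ in $\rho'$, and append $y=q(z)$ to $H$. Again $u=-2\rho^2$. Now $M'$ is a nondegenerate hyperquadric, $m=n$, and $n'=m(m+5)/2+1$.
\end{Ex}

\begin{Ex}
Let $M$ be the unit sphere in $\C^2$ and $H(Z)=(Z_1,0)$. Let $M'\subset\C^2$ be given by $\im w'=\varphi(z')$, where $\varphi\ge0$ is smooth and has the closed unit disc as its zero set. Then $H(M)\subset M'$ and \eqref{c2} holds. However, $H$ is nowhere transversal, and no neighborhood of $(1,0)$ is sent into $M'$. So Theorem \ref{main} is false for $C^\infty$ targets, and in Theorem \ref{smooth}(b) one cannot require $M\subset V$.
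\end{Ex}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We prove two propositions, one for each case of the alternative on $dH$. In both, the hypersurfaces need only be of class $C^2$.

\begin{Pro}\label{immersive}
Suppose that $H$ is transversal at no point of $M$, and that $dH_p$ is injective for some $p\in M$. Then \eqref{c1} and \eqref{c2} both fail at $p'=H(p)$.
\end{Pro}

\begin{proof}
By hypothesis, all first derivatives of $u$ vanish on $M$ near $p$. In particular, for every $v\in\C^{n+1}$,
\[
\partial\rho'_{p'}(dH_pv)=\partial u_p(v)=0,
\]
so $dH_p$ embeds $\C^{n+1}$ in $T^c_{p'}M'$. Since $H$ is holomorphic, the chain rule shows that the Levi form $\mathcal L$ of $M'$ at $p'$ pulls back to the complex Hessian of $u$:
\[
\mathcal L(dH_pv,dH_pv)=\sum_{j,l}u_{Z_j\bar Z_l}(p)\,v_j\bar v_l=:h(v).
\]
For $v\in T^c_pM$, the vector $\sum_j v_j\,\partial/\partial Z_j$ is tangent to $M$ at $p$. Applying it to the functions $u_{\bar Z_l}$, which vanish on $M$, we get
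\[
\sum_j u_{Z_j\bar Z_l}(p)\,v_j=0,\qquad l=1,\dots,n+1.
\]
Thus the kernel of the hermitian form $h$ contains the hyperplane $T^c_pM$. So $h$ has rank at most one, and is therefore semidefinite. Replacing $\rho'$ by $-\rho'$ if necessary, we may assume $h\ge0$.

Now $\mathcal L\ge0$ on $dH_p(\C^{n+1})$, which has dimension $n+1$, and $\mathcal L=0$ on $dH_p(T^c_pM)$, which has dimension $n$. The first space meets the span of the negative eigenvectors of $\mathcal L$ only in $0$, and the second meets the span of the positive ones only in $0$. Since $e_++e_-+e_0=n'$, it follows that
\[
e_++e_0\ge n+1,\qquad e_-+e_0\ge n.
\]
Taking the minimum gives $\min(e_+,e_-)+e_0\ge n$, so \eqref{c1} fails. Taking the sum gives $n'+e_0\ge 2n+1$, so \eqref{c2} fails.
\end{proof}

Recall that a holomorphic function on a connected open set is identically zero if it vanishes on an open piece of a real hypersurface. (At points of that piece its differential is complex linear and vanishes on a real hyperplane, hence is zero. By induction all its derivatives vanish there.)

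\begin{Pro}\label{degenerate}
Suppose that $M$ is holomorphically nondegenerate, and that $dH$ is injective at no point of $M$. Then some point of $M$ has an open neighborhood $W\subset U$ with $H(W)\subset H(M)$.
\end{Pro}

\begin{proof}
Let $r\le n$ be the largest rank of $dH$ on $M$, attained at $p$. The minors of order $r+1$ of the Jacobian matrix vanish on $M$, hence on a neighborhood of $p$ in $\C^{n+1}$. So $H$ has constant rank $r\le n$ near $p$. By the rank theorem, there are holomorphic coordinates $(\zeta,t)\in\C^n\times\C$ near $p$ in which $H$ does not depend on $t$. We take them to range over a polydisc $P\times\Delta$ in which $M=\{\rho=0\}$.

By holomorphic nondegeneracy, $\partial/\partial t$ is not tangent to $M$. Hence there is a point $(\zeta_0,t_0)\in P\times\Delta$ where $\rho=0$ and $\partial\rho/\partial t\neq0$. Then $\rho$ takes both signs on the disc $\{\zeta_0\}\times\Delta$. By continuity, it takes both signs on $\{\zeta\}\times\Delta$ for all $\zeta$ in an open neighborhood $P_0\subset P$ of $\zeta_0$. Each of these discs therefore meets $M$, and $H$ is constant on each of them. So $W=P_0\times\Delta$ satisfies $H(W)\subset H(M)$.
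\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local}, (i) and (ii) exclude each other, and (ii) holds if $H$ is transversal at some point. Suppose that $H$ is transversal at no point of $M$. Since \eqref{c1} or \eqref{c2} holds at each point of $H(M)$, Proposition \ref{immersive} shows that $dH$ is injective at no point of $M$. By Proposition \ref{degenerate}, $H$ sends a neighborhood of some point of $M$ into $H(M)\subset M'$. Lemma \ref{local} now gives (i).
\end{proof}

\section{Proofs of Theorems \ref{quadric} and \ref{smooth}}

By the \emph{rank} of a power series $\sum c_{\alpha\beta}Z^\alpha\bar Z^\beta$ we mean the rank of the matrix $(c_{\alpha\beta})$. A sum of $d$ products, each of a holomorphic and an antiholomorphic function, has rank at most $d$.

\begin{proof}[Proof of Theorem \ref{quadric}]
Assume that (i) and (ii) both fail, and work near a point where the Levi form of $M$ has rank $m$. By Lemma \ref{local}, $u\not\equiv0$, while $u$ and $du$ vanish on $M$. Taking $\rho$ as one of a system of real-analytic coordinates and expanding in its powers, we get $u=a\rho^k$, with $k\ge2$ and $a|_M\not\equiv0$. Move to a nearby point of $M$ where $a\ne0$; the Levi rank there is still at least $m$.

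Choose holomorphic coordinates $(z,w)$ centered at that point, and give $z,\bar z$ weight $1$ and $w,\bar w$ weight $2$. After a linear change, the part of $\rho$ of weight at most $2$ is $\im w$ plus a real quadratic form in $z$. We absorb the pluriharmonic part of this form into $w$ and diagonalize the hermitian part, putting nonzero eigenvalues first. On the subspace $z_{m+1}=\dots=z_n=0$, to which we now restrict, we then have
\[
\rho=\rho_0+(\text{terms of weight}\ge3),\qquad
\rho_0=\im w-\sum_{j=1}^m\delta_j|z_j|^2,\quad \delta_j=\pm1.
\]

Write $H=(f,g)$. The series $u=(g-\bar g)/2i-\langle f,\bar f\rangle$ has rank at most $n'+2$. The same is true of $\varepsilon^{-2k}u(\varepsilon z,\varepsilon^2w)$ for $\varepsilon>0$, since this only rescales the rows and columns of the coefficient matrix. As $\varepsilon\to0$, these series converge coefficientwise to $a(0)\rho_0^k$. Vanishing of minors passes to the limit, so $\rho_0^k$ has rank at most $n'+2$.

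On the other hand, $\rho_0=\sum_{j=1}^{m+2}b_jx_jy_j$ with all $b_j\ne0$, where
\[
x=(z_1,\dots,z_m,w,1),\qquad y=(\bar z_1,\dots,\bar z_m,1,\bar w).
\]
Hence $\rho_0^k=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,b^\alpha x^\alpha y^\alpha$. The monomials $x^\alpha$ with $|\alpha|=k$ are distinct, and so are the $y^\alpha$. The rank of $\rho_0^k$ is therefore the number of such $\alpha$, and
\[
n'+2\ge\binom{m+1+k}{k}\ge\binom{m+3}{2}=\frac{m(m+5)}2+3.
\]
This contradicts the hypothesis. So (i) or (ii) holds, and by Lemma \ref{local} only one of them does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $\omega$ be any nonempty open subset of $M$.

In case (a), some minor of order $n+1$ of the Jacobian matrix is not identically zero on the component of $U$ containing $M$, so it does not vanish identically on $\omega$. Proposition \ref{immersive}, with $\omega$ in place of $M$, shows that $H$ is transversal at some point of $\omega$. The set of transversal points is thus dense, and it is open because $du$ is continuous.

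In case (b), Proposition \ref{degenerate}, with $\omega$ in place of $M$, gives an open set $W_\omega\subset U$ that meets $\omega$ and satisfies $H(W_\omega)\subset H(M)$. Let $V$ be the union of the sets $W_\omega$.
\end{proof}

\begin{thebibliography}{HZZ26}

\bibitem[AL25]{AL25}
A. Al Helal and J. Lebl, \emph{Hermitian rank in ideal powers}, arXiv:2503.05976.

\bibitem[An08]{An08}
R. B. Angle, \emph{Geometric properties and related results for holomorphic Segre preserving maps}, arXiv:0810.2570.

\bibitem[BER07]{BER07}
M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Transversality of holomorphic mappings between real hypersurfaces in different dimensions}, Comm. Anal. Geom. \textbf{15} (2007), 589--611. Numbering follows arXiv:math/0701432.

\bibitem[BH05]{BH05}
M. S. Baouendi and X. Huang, \emph{Super-rigidity for holomorphic mappings between hyperquadrics with positive signature}, J. Differential Geom. \textbf{69} (2005), 379--398.

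\bibitem[ER06]{ER06}
P. Ebenfelt and L. P. Rothschild, \emph{Transversality of CR mappings}, Amer. J. Math. \textbf{128} (2006), 1313--1343.

\bibitem[ES12a]{ES12a}
P. Ebenfelt and D. N. Son, \emph{CR transversality of holomorphic mappings between generic submanifolds in complex spaces}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1729--1738.

\bibitem[ES12b]{ES12b}
P. Ebenfelt and D. N. Son, \emph{Transversality of holomorphic mappings between real hypersurfaces in complex spaces of different dimensions}, Illinois J. Math. \textbf{56} (2012), 33--51.

\bibitem[HZZ26]{HZZ26}
X. Huang, Y. Zhang and W. Zhu, \emph{A Hopf lemma for holomorphic maps into hyperquadrics}, arXiv:2609.03316.

\bibitem[LM06]{LM06}
B. Lamel and N. Mir, \emph{Remarks on the rank properties of formal CR maps}, Sci. China Ser. A \textbf{49} (2006), 1477--1490.

\end{thebibliography}

\end{document}
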